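# Convex combinations of slices in C\*-algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becerra Guerrero and Fernández-Polo characterized the C\*-algebras with property $(\overline{\mathrm{P1}})$. They also characterized the algebras $C_0(K,A)$, with $A$ compact, in which convex combinations of slices of the unit ball are relatively weakly open. We give a short proof of both theorems. One explicit formula, valid in every C\*-algebra, replaces the perturbation theory in their proof, and one averaging argument gives both necessary conditions. The proof also shows that $(\overline{\mathrm{P1}})$ and (P1) are equivalent for all C\*-algebras.

## 1. Introduction

Let $B_X$ be the closed unit ball of a Banach space $X$. A *slice* is a set $\{x\in B_X:\operatorname{Re}\varphi(x)>\|\varphi\|-\varepsilon\}$ with $\varphi\in X^*$ and $\varepsilon>0$. All convex combinations below are finite. Consider three properties, each of which implies the next.

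* **(CWO)** Every convex combination of relatively weakly open subsets of $B_X$ is relatively weakly open in $B_X$.
* **(P1)** Every convex combination of slices is relatively weakly open in $B_X$.
* **$(\overline{\mathrm{P1}})$** If $C$ is a convex combination of slices and $x\in C$, then the norm closure $\overline C$ contains a relative weak neighbourhood of $x$ in $B_X$.

A C\*-algebra is *scattered* [6] if every positive functional is a finite or countable sum of pure functionals, that is, of positive multiples of pure states. Such a sum converges in norm, since the norm is additive on positive functionals. A C\*-algebra is *compact* if it is a $c_0$-sum of algebras $\mathcal K(H_\gamma)$ of compact operators. A topological space is *scattered* if each nonempty closed subset has an isolated point.

### Previous results

Abrahamsen and Lima [1] and Haller, Kuuseok and Põldvere [5] showed that $C_0(K)$ has (P1) exactly when $K$ is scattered. Becerra Guerrero and Fernández-Polo [3, Theorems 4.3 and 4.5] proved two noncommutative extensions.

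**(I)** For $K\neq\emptyset$ locally compact Hausdorff and $A\ne0$ a compact C\*-algebra, $C_0(K,A)$ has (P1) if and only if it has $(\overline{\mathrm{P1}})$, if and only if $K$ is scattered and $A$ is a $c_0$-sum of finite-dimensional C\*-algebras.

**(II)** A C\*-algebra has $(\overline{\mathrm{P1}})$ if and only if it is scattered and all its irreducible representations are finite-dimensional.

Their sufficiency proofs rest on property (co) of Abrahamsen, Becerra Guerrero, Haller, Lima and Põldvere [2]. This says that a convex decomposition of a point of the ball extends continuously to nearby points of the ball. It is proved in [3, §3] for finite-dimensional C\*-algebras, using facial structure, Peirce projections and perturbation of spectral resolutions. Separate transfer theorems then handle $C_0(K,X)$, $c_0$-sums and preduals of $\ell_1$-sums.

Necessity takes two arguments in [3]. One uses Huruya's characterization of scattered algebras and the measure-theoretic construction of [5]. The other uses Kadison transitivity and compact partial isometries.

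Later, Fernández-Polo [4] extended (co) to weakly compact JB\*-triples, again by spectral perturbation. López-Pérez and Medina [7] used Michael's selection theorem to show that (co) is equivalent to norm openness of the midpoint map on the ball, and that $C_0(K,X)$ has (CWO) when $K$ is scattered and $X$ has both (co) and (CWO). They also strengthened the separate result of [3] on $L_1$-preduals, which we do not treat. For relations between the three properties in general Banach spaces, see [11].

### Results

We prove the following theorems, which contain (I) and (II).

**Theorem A.** *For a C\*-algebra $A$, the following are equivalent.*

* (a) *$A$ has* (CWO).
* (b) *$A$ has* (P1).
* (c) *$A$ has $(\overline{\mathrm{P1}})$.*
* (d) *Every nondegenerate representation of $A$ on a nonzero Hilbert space has a nonzero finite-dimensional invariant subspace.*
* (e) *$A$ is scattered and all its irreducible representations are finite-dimensional.*

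**Theorem B.** *Let $K$ be a nonempty locally compact Hausdorff space and $A$ any nonzero C\*-algebra. Then $C_0(K,A)$ satisfies* (a)–(e) *if and only if $K$ is scattered and $A$ satisfies* (a)–(e). *A compact C\*-algebra satisfies* (a)–(e) *if and only if it is a $c_0$-sum of finite-dimensional C\*-algebras.*

**What is new.** The main contribution is the proof. It needs no spectral perturbation theory, facial structure, selection theorem or Banach space transfer theorem. It uses textbook functional analysis and C\*-algebra theory and, for Theorem B, the classical description of measures on scattered spaces.

Two conclusions also appear to be new. Lemma 1 gives (co) for *every* C\*-algebra, with a uniform estimate. Theorem A obtains (P1) and (CWO) from (e), where (II) gives only $(\overline{\mathrm{P1}})$.

Three ideas are borrowed. Testing with two opposite slices comes from [5] and [3]. Splicing elements in the bidual and returning by Goldstine's theorem appears in [3, Theorem 2.7]. Producing a compact intertwiner by averaging is the classical device behind the Peter–Weyl theorem.

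## 2. Perturbing a convex combination

Suppose that $x=\sum\lambda_ix_i$ and that $y$ is close to $x$. The translates $y+(x_i-x)$ have average $y$, but may leave the unit ball. We correct this by damping $x_i-x$ where $|y|=(y^*y)^{1/2}$ is close to $1$. Write $\tilde A$ for the unitization of $A$.

**Lemma 1.** *Let $A$ be a C\*-algebra and $x=\sum_{i=1}^n\lambda_ix_i$, where $x_i\in B_A$, $\lambda_i>0$ and $\sum\lambda_i=1$. Let $\delta>0$ and let $y\in B_A$ satisfy $\|y-x\|\le\delta$. Put*

$$
g(t)=\Big(\frac{1-t}{1+\delta-t}\Big)^{1/2}\quad(0\le t\le 1),\qquad
y_i=y+g(|y^*|)\,(x_i-x)\,g(|y|).
$$

*Then*

$$
\sum_i\lambda_iy_i=y,\qquad y_i\in B_A,\qquad \|y_i-x_i\|\le\delta+2\sqrt{2\delta/\lambda_i}.
$$

*Proof.* Clearly $\sum\lambda_iy_i=y$, and $y_i\in A$ because $A$ is an ideal of $\tilde A$. It remains to prove the two norm estimates.

The map $a\mapsto\hat a=\begin{pmatrix}0&a\\a^*&0\end{pmatrix}$ is a real-linear isometry into the self-adjoint part of $M_2(\tilde A)$. Since $|\hat y|=\operatorname{diag}(|y^*|,|y|)$, we have

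$$\hat y_i=\hat y+g(|\hat y|)(\hat x_i-\hat x)g(|\hat y|).$$

So we may assume that the algebra is unital and that $y$ and all the $x_i$ are self-adjoint.

Put $d_i=x_i-x$, $r=g(|y|)$ and $h=1+\delta-|y|$. Then $r$, $h$ and $y$ commute, $0\le r\le1$, and

$$r^2h=1-|y|,\qquad (1-r^2)h=\delta.$$

We have $y_i=(1-r^2)y+r(y+d_i)r$ and $\|y+d_i\|=\|x_i+(y-x)\|\le1+\delta$. Hence

$$\pm y_i\le(1-r^2)|y|+(1+\delta)r^2=|y|+r^2h=1,$$

so $\|y_i\|\le 1$.

Next, $\|x^2-y^2\|\le2\delta$ and $1-y^2\le2(1-|y|)$. Therefore

$$\lambda_id_i^2\le\sum_j\lambda_jd_j^2=\sum_j\lambda_jx_j^2-x^2\le1-x^2\le2h.$$

Multiplying on both sides by $1-r$ gives

$$\lambda_i(1-r)d_i^2(1-r)\le2(1-r)^2h\le2(1-r^2)h=2\delta.$$

Thus $\|(1-r)d_i\|=\|d_i(1-r)\|\le\sqrt{2\delta/\lambda_i}$. The last estimate now follows from

$$y_i-x_i=(y-x)-(1-r)d_i-rd_i(1-r).\qquad\blacksquare$$

*Remark.* For fixed $\delta$, each $y_i$ depends continuously on $y$, so every C\*-algebra has (co). The order $\sqrt\delta$ is optimal already in $\mathbb C$. Indeed, take $x_{1,2}=e^{\pm i\theta}$ with equal weights, $y=1$ and $\delta=1-\cos\theta$. Any decomposition of $y$ has $y_1=y_2=1$, and $|1-x_1|=\sqrt{2\delta}$.

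## 3. Proof of Theorem A

The implications (a)⇒(b)⇒(c) are immediate.

### (c)⇒(d)

Let $\pi$ be a nondegenerate representation on $H\neq0$, and fix a unit vector $\xi\in H$. The state $\varphi(a)=\langle\pi(a)\xi,\xi\rangle$ defines the slice

$$S=\{a\in B_A:\operatorname{Re}\varphi(a)>1-\tfrac1{32}\}.$$

For $a\in S$ we have $\|\pi(a)\xi-\xi\|^2\le2-2\operatorname{Re}\varphi(a)<\frac1{16}$. So the set $C=\frac12S+\frac12(-S)$, which contains $0$, satisfies

$$\|\pi(c)\xi\|\le\tfrac14\qquad(c\in\overline C).$$

By (c), there is a bounded linear map $L:A\to\mathbb C^m$ such that

$$\{c\in B_A:\|Lc\|<1\}\subseteq\overline C.$$

Since $L(B_A)$ is totally bounded, there is a finite set $F\subseteq B_A$ such that each $a\in B_A$ has some $b\in F$ with $\|L(a-b)\|<1$. Then $(a-b)/2\in\overline C$, so $\|\pi(a)\xi-\pi(b)\xi\|\le\frac12$. Let $P$ be the orthogonal projection onto the span of $\pi(F)\xi$. It has finite rank, and

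$$\|(1-P)\pi(a)\xi\|\le\tfrac12\qquad(a\in B_A).$$

Extend $\pi$ unitally to $\tilde A$. Take $a=ue_\alpha$, where $u\in\tilde A$ is unitary and $(e_\alpha)$ is an approximate unit of $A$. In the limit we obtain

$$\|P\pi(u)\xi\|^2\ge\tfrac34\qquad\text{for every unitary }u\in\tilde A. \tag{1}$$

In the Hilbert space of Hilbert–Schmidt operators on $H$, let $D$ be the closed convex hull of the rank-one projections onto the lines $\mathbb C\pi(u)\xi$. Every $T\in D$ is positive, and $\operatorname{tr}(PT)\ge\frac34$ by (1). In particular, $0\notin D$.

Conjugation by each $\pi(u)$ preserves $D$ and the Hilbert–Schmidt norm. It therefore fixes the unique element $T\in D$ of least norm. Unitaries span $\tilde A$, so $T$ commutes with $\pi(A)$. Since $T$ is nonzero, positive and compact, the eigenspace of its largest eigenvalue is nonzero and finite-dimensional. This eigenspace is invariant under $\pi$.

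### (d)⇒(e)

By (d), irreducible representations are finite-dimensional.

Every nonzero finite-dimensional invariant subspace contains an irreducible one. In a nondegenerate representation $\pi$ on $H$, choose a maximal orthogonal family $(H_j)$ of irreducible invariant subspaces. Then $H=\bigoplus H_j$, since otherwise (d) would apply to the orthogonal complement and contradict maximality.

By the GNS construction, every positive functional has the form $\langle\pi(\cdot)\xi,\xi\rangle$ for such a $\pi$. Writing $\xi=\sum\xi_j$ with $\xi_j\in H_j$ expresses it as $\sum_j\langle\pi(\cdot)\xi_j,\xi_j\rangle$. At most countably many terms are nonzero, and these are pure. So $A$ is scattered.

### (e)⇒(a)

We first describe the weak topology of $B_A$. Let $Z$ be the set of central projections $z$ in the von Neumann algebra $A^{**}$ for which $zA^{**}$ is finite-dimensional. This set is upward directed. For $z\in Z$, the seminorm $a\mapsto\|za\|$ is weak\*-continuous on $A^{**}$, because multiplication by $z$ is weak\*-continuous and has finite rank.

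Let $\psi$ be a pure state. Its GNS representation is finite-dimensional, so the normal extension of that representation to $A^{**}$ has kernel $(1-z)A^{**}$ for some $z\in Z$. Thus $|\psi(a)|\le\|za\|$ for all $a\in A$. Since $A$ is scattered, the pure states span a norm-dense subspace of $A^*$, so they determine the weak topology on $B_A$. Consequently, *the seminorms $\|za\|$, $z\in Z$, define the weak topology on $B_A$.*

Now let $U_1,\dots,U_n$ be relatively weakly open in $B_A$. Let $x=\sum\lambda_ix_i$ with $x_i\in U_i$, $\lambda_i>0$ and $\sum\lambda_i=1$. Choose $z\in Z$ and $\varepsilon>0$ such that

$$\{a\in B_A:\|z(a-x_i)\|<2\varepsilon\}\subseteq U_i\qquad(1\le i\le n).$$

Choose $\delta>0$ with $\delta+2\sqrt{2\delta/\lambda_i}\le\varepsilon$ for all $i$. It suffices to show that every $y\in B_A$ with $\|z(y-x)\|<\delta$ belongs to $\sum\lambda_iU_i$.

Fix such a $y$, and put

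$$V_i=\{a\in B_A:\|z(a-x_i)\|<\varepsilon\},\qquad w_i=zx_i+(1-z)y\in A^{**}.$$

As $z$ is central, $\|w_i\|\le1$. Since $zw_i=zx_i$, Goldstine's theorem shows that $w_i$ lies in the weak\* closure of $V_i$. So $w=\sum\lambda_iw_i$ lies in the weak\* closure of the convex set $V=\sum\lambda_iV_i$, and

$$\|w-y\|=\|z(x-y)\|<\delta.$$

It follows that $\operatorname{dist}(y,V)<\delta$. Otherwise the Hahn–Banach theorem would give a norm-one $\psi\in A^*$ with $\operatorname{Re}\psi(v-y)\ge\delta$ for all $v\in V$. This inequality would pass to $v=w$, which is impossible.

We can therefore choose $v_i\in V_i$ with $\|y-\sum\lambda_iv_i\|<\delta$. Lemma 1, applied to the $v_i$, gives $y=\sum\lambda_iy_i$ with $y_i\in B_A$ and $\|y_i-v_i\|\le\varepsilon$. Then $\|z(y_i-x_i)\|<2\varepsilon$, so $y_i\in U_i$. $\blacksquare$

## 4. Proof of Theorem B

We use two classical facts.

1. A locally compact Hausdorff space $K$ is scattered if and only if every finite positive Radon measure on $K$ is concentrated on a countable set. See [9, 10]; for noncompact $K$, pass to the one-point compactification. Equivalently, $K$ is scattered if and only if $C_0(K)$ satisfies (e).
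2. We have $C_0(K,A)=C_0(K)\otimes A$. Every nondegenerate representation of this algebra has the form $\pi(f\otimes a)=\rho(f)\sigma(a)$, where $\rho$ and $\sigma$ are commuting nondegenerate representations of the two factors [8, §§6.3–6.4].

By Theorem A and the first fact, the first assertion amounts to showing that $C_0(K,A)$ satisfies (d) exactly when both $C_0(K)$ and $A$ do.

Suppose both do, and let $\pi,\rho,\sigma$ be as above, on a nonzero Hilbert space. By (d) for $C_0(K)$, the commuting operators $\rho(f)$ have a common eigenvector. The corresponding joint eigenspace is closed and $\sigma$-invariant. By (d) for $A$, it contains a nonzero finite-dimensional $\sigma$-invariant subspace. Since $\rho$ acts there by scalars, this subspace is $\pi$-invariant.

Conversely, suppose $C_0(K,A)$ satisfies (d). Take any nondegenerate representations $\rho$ of $C_0(K)$ and $\sigma$ of $A$ on nonzero Hilbert spaces. Both algebras are nonzero, so such representations exist. Then $\rho\otimes\sigma$ has a nonzero finite-dimensional invariant subspace $E$. Using approximate units, we see that $E$ is invariant under $\rho\otimes1$ and $1\otimes\sigma$. Now $\rho\otimes1$ is a direct sum of copies of $\rho$, and some coordinate projection maps $E$ onto a nonzero finite-dimensional $\rho$-invariant subspace. The same argument applies to $\sigma$. This proves the first assertion.

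Finally, let $A$ be the $c_0$-sum of algebras $\mathcal K(H_\gamma)$. It acts irreducibly on each $H_\gamma$, so (e) forces every $H_\gamma$ to be finite-dimensional. Conversely, let $A$ be a $c_0$-sum of finite-dimensional algebras $A_\gamma$, and let $\pi$ be a nonzero representation. Then $\pi(A_\gamma)\xi\ne0$ for some $\gamma$ and $\xi$. This subspace is finite-dimensional, and it is invariant because $A_\gamma$ is an ideal. So $A$ satisfies (d). $\blacksquare$
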